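\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\F}{\mathbb{F}}
\newcommand{\X}{\mathfrak{X}}

\begin{document}

\title{Primitive commutative association schemes with a non-symmetric relation of valency five}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to finitely many exceptions, the primitive commutative association schemes with a non-symmetric relation of valency $5$. Every such scheme on at least $10^{43}$ points arises from a transitive subgroup of $S_5$ acting irreducibly on a vector space of order $q$, $q^2$ or $q^4$, where $q$ is a prime. In particular, Babai's conjecture on the valencies of primitive schemes holds for this class. The cases of valency $3$ and $4$ were settled by Hirasaka.
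\end{abstract}

\section{Introduction}

Let $X$ be a finite set and $S$ a partition of $X\times X$, whose members are called \emph{relations}. We write $r(x,y)$ for the relation containing $(x,y)$, and put $xs=\{y\mid r(x,y)=s\}$. The pair $\X=(X,S)$ is an \emph{association scheme} if the diagonal $1$ is a relation, the transpose $s^*$ of each relation $s$ is a relation, and
$$p_{st}^{u}=|\{z\in X\mid r(x,z)=s,\ r(z,y)=t\}|$$
does not depend on the choice of $(x,y)\in u$. The \emph{valency} of $s$ is $n_s=|xs|$, and $s$ is \emph{non-symmetric} if $s\neq s^*$. The scheme is \emph{commutative} if $p_{st}^u=p_{ts}^u$ for all $s,t,u$, and \emph{primitive} if the digraph $(X,s)$ is strongly connected for every $s\ne1$.

Let $V$ be a finite vector space over a prime field and $G\leq{\rm GL}(V)$. The sets $\{(x,y)\mid y-x\in O\}$, where $O$ runs over the orbits of $G$, form a commutative scheme $\X(V,G)$. It is primitive if and only if $G$ is irreducible.

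Sims' conjecture, proved in \cite{CPSS}, bounds all subdegrees of a finite primitive group in terms of any nontrivial one. Its combinatorial analogue, attributed to Babai, asserts that all valencies of a primitive scheme are bounded in terms of any nontrivial valency. This is open even for commutative schemes. For distance-regular graphs it follows from the Bannai--Ito conjecture, proved in \cite{BDKM}. Yamazaki \cite{Y} treated primitive symmetric schemes with a relation of valency $3$. Hirasaka \cite{H1,H2} classified the primitive commutative schemes with a non-symmetric relation of valency $3$ or $4$. Table algebras generated by a non-real element of degree $5$ were studied in \cite{AM}, but to our knowledge the schemes of valency $5$ have not been determined. Our main result determines all but finitely many of them. We write $W_q$ for the $S_5$-module of vectors in $\F_q^5$ with coordinate sum $0$.

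\begin{thm}\label{main}
Let $\X=(X,S)$ be a primitive commutative association scheme with a non-symmetric relation of valency $5$. If $|X|\geq10^{43}$, then $\X\simeq\X(V,G)$, where $q>5$ is a prime and one of the following holds:
\begin{itemize}
\item[{\rm(i)}] $V=\F_{q^f}$, where $f$ is the order of $q$ modulo $5$, and $G$ is the group of fifth roots of unity.
\item[{\rm(ii)}] $q\equiv\pm1\pmod 5$, $V=\F_q^2$, and $G$ is the dihedral group $D_{10}$ of order $10$, acting irreducibly.
\item[{\rm(iii)}] $q\equiv\pm2\pmod 5$, $V=W_q$ and $G=D_{10}$.
\item[{\rm(iv)}] $V=W_q$, and $G$ is ${\rm AGL}(1,5)$, $A_5$ or $S_5$.
\end{itemize}
\end{thm}

Conversely, in each of these families $G$ is irreducible and has an orbit of length $5$. The corresponding relation is non-symmetric, because $q$ and $5$ are odd. The theorem does not list the schemes with fewer than $10^{43}$ points, and we do not know whether any of them lies outside these families.

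\begin{cor}
The valencies of the primitive commutative schemes with a non-symmetric relation of valency $5$ are bounded by an absolute constant. In all but finitely many of these schemes, every valency divides $120$.
\end{cor}

The main part of the argument works for every larger prime valency, and gives the following.

\begin{thm}\label{prime}
Let $\X=(X,S)$ be a primitive commutative association scheme with a relation $b$ of prime valency $k\geq5$ such that $p_{bb}^t\leq2$ for all $t\in S$. If
$$|X|>N_k:=\big(2^{k-2}k\,(k\cdot(k!)^3+1)\big)^k,$$
then $\X\simeq\X(V,G)$, where $V$ is a vector space over a prime field of order greater than $k$, and $G$ is irreducible and acts faithfully and transitively on the $k$ vectors in $0b$.
\end{thm}

We now fix some notation. From here on, $\X$ is primitive and commutative, and $b\neq1$ is a relation of valency $k$. The adjacency matrices $A_s$ span the \emph{Bose--Mesner algebra} over $\mathbb{Q}$. For $T,U\subseteq S$, let $TU$ be the set of all $w$ with $p_{tu}^w\neq0$ for some $t\in T$ and $u\in U$, and let $n_T=\sum_{t\in T}n_t$. Note that $n_{TU}\leq n_Tn_U$. We identify $t$ with $\{t\}$.

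The pairs in $b$ are called \emph{arcs}, and $x\to y$ means $(x,y)\in b$. A \emph{path} of length $j$ is a sequence $x_0\to x_1\to\cdots\to x_j$, with repetitions allowed. Put
$$p_t=p_{bb}^t,\qquad p'_t=p_{bb^*}^t=p_{b^*b}^t,\qquad m_t=p_tn_t/k,\qquad m'_t=p'_tn_t/k.$$
Thus a pair in $t$ has $p'_t$ common out-neighbours and $p'_t$ common in-neighbours. The following facts are standard; see \cite{BI} for (i).

\begin{lemma}\label{basic}
The following hold:
\begin{itemize}
\item[{\rm(i)}] $p_{st}^un_u=p_{ut^*}^sn_s=p_{s^*u}^tn_t$ and $\sum_up_{st}^un_u=n_sn_t$.
\item[{\rm(ii)}] If $r(x',y')=r(x,y)$ and $z\in X$, then some $z'$ satisfies $r(x',z')=r(x,z)$ and $r(y',z')=r(y,z)$.
\item[{\rm(iii)}] For all $x,z,y\in X$, some $z'$ satisfies $r(x,z')=r(z,y)$ and $r(z',y)=r(x,z)$.
\item[{\rm(iv)}] If $t\neq1$, then every prime dividing a valency is at most $n_t$.
\item[{\rm(v)}] The numbers $m_t$ and $m'_t$ are integers, $\sum_tm_t=k$, $\sum_{t\neq1}m'_t=k-1$, and
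\begin{equation}\label{norm}
\sum_tm_t(p_t-1)=k-1+\sum_{t\neq1}m'_t(p'_t-1).
\end{equation}
For an arc $(x,y)$, there are exactly $m_t$ points $z\in yb$ with $r(x,z)=t$, and exactly $m_t$ points $w\in xb^*$ with $r(w,y)=t$.
\end{itemize}
\end{lemma}
\textbf{Proof.}~Part (ii) is the definition of a scheme, and (iii) is commutativity. If $u\in st$, then $n_u$ divides $n_sp_{ut^*}^s$ and $1\le p_{ut^*}^s\leq n_t$. Every relation lies in some power of $t$, so (iv) follows by induction. Since $A_b$ commutes with its transpose, the matrices $A_b^2$ and $A_bA_{b^*}$ have the same sum of squared entries. Hence $\sum_tp_t^2n_t=k^2+\sum_{t\ne1}(p'_t)^2n_t$, and this with (i) gives (v).\qed

Our main tool is a family of two-way infinite paths, which we call lines. They extend the chains of Hirasaka \cite{H1,H2}. Parallel chains were used in valency $3$ by Yang, Lv and Wang \cite{YLW} to construct weakly distance-regular digraphs. Here parallel lines are obtained by comparing lines at a large distance, where a counting argument excludes accidental coincidences. Two further ideas are borrowed. The counting of predecessors in Lemma \ref{mono} follows Mulder's treatment of $(0,2)$-graphs \cite{M}. The choice of an auxiliary relation in general position is familiar from proofs of schurity, such as \cite{MP}.

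\vspace{2ex}
\noindent\textbf{Outline of the proof of Theorem \ref{main}.} Let $b$ be non-symmetric of valency $5$. In Section 2, we assume that some $p_t$ is at least $3$. This leaves two possible decompositions of $A_b^2$ and $A_bA_{b^*}$, and both force $|X|\leq66$.

In Section 3, we assume that all $p_t$ are at most $2$ and prove Theorem \ref{prime}. We first show that long segments of lines are the only paths of their length between their ends. We then construct parallel lines, and use them to define a regular abelian group of automorphisms. Theorem \ref{main} is deduced at the end of that section.

In Section 4, we prove Lemma \ref{orbit}, which identifies the relations with the orbits of a linear group.

\section{$p_t\geq3$ for some $t$}

In this section, $b$ is non-symmetric, $k=5$, and $p_t\geq3$ for some $t$. We show that $|X|\leq66$.

\begin{lemma}\label{cases}
One of the following holds:
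\begin{itemize}
\item[{\rm C1)}] $p'_t\in\{0,2\}$ for all $t\neq1$.
\item[{\rm C2)}] There are relations $h$ and $d$ of valency $5$ with $p_h=3$ and $p'_d=2$. Moreover, $p_t\leq1$ for $t\neq h$, and $p'_t\leq1$ for $t\notin\{1,d\}$.
\end{itemize}
\end{lemma}
\textbf{Proof.}~By Lemma \ref{basic} (iv), $n_t\geq5$ for all $t\neq1$. If $t\ne1$ and $p'_t=5$, then $n_t=m'_t\leq4$, which is impossible. So $p'_t\leq4$ for $t\ne1$, and the right side of (\ref{norm}) is at most $16$. If $p_t=5$, then $t\neq1$ since $b\neq b^*$, and so $m_t=n_t=5$. The left side of (\ref{norm}) is then $20$, a contradiction.

Hence every nonzero $p_t$ is prime to $5$ and divides $m_t$. Taking $m_t/p_t=n_t/5$ parts of size $p_t$ for each $t\in bb$, we obtain a partition $\lambda$ of $5$ with parts at most $4$. In the same way, the relations in $bb^*\setminus\{1\}$ give a partition $\lambda'$ of $4$. Equation (\ref{norm}) reads
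$$\sum_i\lambda_i(\lambda_i-1)=4+\sum_i\lambda'_i(\lambda'_i-1).$$
The left side lies in $\{0,2,4,6,8,12\}$, and the last sum lies in $\{0,2,4,6,12\}$. So $(\lambda;\lambda')$ is $(2,2,1;1,1,1,1)$, $(3,2;2,2)$ or $(3,1,1;2,1,1)$. The first is excluded by our assumption, and the other two give C1 and C2.\qed

\subsection{The case C1}

\begin{prop}\label{C1}
If {\rm C1} holds, then $|X|\leq16$.
\end{prop}
\textbf{Proof.}~Form the bipartite graph on $X\times\{0,1\}$ in which $(x,0)$ is adjacent to $(y,1)$ when $x\to y$. It has valency $5$, and it is connected because $bb^*$ contains a relation other than $1$. Any two distinct vertices have $0$ or $2$ common neighbours. A connected graph of valency $k$ with this property has at most $2^k$ vertices (\cite{M}; see also \cite[Section 1.13]{BCN}). Thus $2|X|\leq32$.\qed

\subsection{The case C2}

We use the following result of Coxeter (\cite{C}; see also \cite[Section 8.6 and Table 8]{CM}). The group
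$$G^{5,5,5}=\langle\rho_0,\rho_1,\rho_2\mid\rho_0^2,\ \rho_1^2,\ \rho_2^2,\ (\rho_0\rho_2)^2,\ (\rho_0\rho_1)^5,\ (\rho_1\rho_2)^5,\ (\rho_0\rho_1\rho_2)^5\rangle$$
is isomorphic to ${\rm PSL}(2,11)$, and so has order $660$.

\begin{prop}\label{C2}
If {\rm C2} holds, then $|X|\leq66$.
\end{prop}
\textbf{Proof.}~Since $A_bA_{b^*}$ is symmetric, $d=d^*$. Fix $x\in X$. The arcs from $xb$ to $xh$ form a $3$-regular bipartite graph on $5+5$ vertices. No two points have three common out-neighbours, so its bipartite complement has no $4$-cycle and is therefore a $10$-cycle. Hence we may write $xb=\{y_i\}$ and $xh=\{z_i\}$, with $i\in\mathbb{Z}_5$, so that
$$y_ib\cap xh=\{z_{i-1},z_i,z_{i+1}\}.$$
Every common out-neighbour of two points of $xb$ lies in $xh$. It follows that $r(y_i,y_{i+1})=d$ and $r(y_i,y_{i+2})\neq d$. So $d$ induces a pentagon $F_x$ on $xb$, for every $x$. Also $r(z_i,z_{i+1})=d$, since these points have two common in-neighbours. Thus $z_{i-1},z_i,z_{i+1}$ are consecutive vertices of $F_{y_i}$.

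Call $(v,v',w)$ a \emph{flag} if $v$ and $v'$ are adjacent in $F_w$. There are $10|X|$ flags. Define three involutions on them:
\begin{itemize}
\item $\rho_0$ interchanges $v$ and $v'$;
\item $\rho_1$ replaces $v'$ by the other neighbour of $v$ in $F_w$;
\item $\rho_2$ replaces $w$ by the other common in-neighbour of $v$ and $v'$.
\end{itemize}
Clearly $(\rho_0\rho_2)^2=(\rho_0\rho_1)^5=1$.

There are ten flags with a given first entry $v$. The orbits of $\langle\rho_1,\rho_2\rangle$ on them have even size at least $4$. An orbit of size $4$ would give two pentagons $F_w$ and $F_{w'}$ with three common vertices, which is impossible. So the ten flags form one orbit, and $(\rho_1\rho_2)^5=1$. As $(X,d)$ is connected, $\langle\rho_0,\rho_1,\rho_2\rangle$ is transitive on flags.

Applying $\rho_2$, $\rho_0$ and $\rho_1$ in turn, we get
$$(z_i,z_{i+1},y_i)\mapsto(z_i,z_{i+1},y_{i+1})\mapsto(z_{i+1},z_i,y_{i+1})\mapsto(z_{i+1},z_{i+2},y_{i+1}).$$
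So the fifth power of this product fixes $(z_0,z_1,y_0)$.

We claim that every flag $(v,v',y)$ has this form for a suitable $x$ and a suitable labelling. Each of the five in-neighbours $x$ of $y$ determines three consecutive vertices $yb\cap xh$ of $F_y$. Let $\mu_i$ be the number of $x$ for which the middle one is the $i$th vertex of $F_y$. By Lemma \ref{basic} (v), $\mu_{i-1}+\mu_i+\mu_{i+1}=m_h=3$ for all $i\in\mathbb{Z}_5$. Hence $\mu_i=\mu_{i+3}$, and all $\mu_i$ equal $1$. So we can arrange that $y=y_0$ and $v=z_0$, and then that $v'=z_1$ by reversing the labelling if necessary. This proves the claim.

Since $\rho_0$ and $\rho_2$ commute, the product above is conjugate to $\rho_0\rho_1\rho_2$ or to its inverse. Therefore $G^{5,5,5}$ acts transitively on the flags, and $10|X|\leq660$.\qed

\section{$p_t\leq2$ for all $t$}

In this section and the next, $k\geq5$ is a prime, $p_t\leq2$ for all $t$, and $|X|>N_k$. We put $K=k!$, so that $k^2<K$.

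A path $x\to y\to z$ is \emph{straight} if it is the only path of length $2$ from $x$ to $z$. An arbitrary path is \emph{straight} if all its subpaths of length $2$ are straight.

\begin{lemma}\label{sidon}
Two distinct points have at most one common out-neighbour and at most one common in-neighbour. For each arc $(x,y)$, there is a unique $z$ such that $x\to y\to z$ is straight, and a unique $w$ such that $w\to x\to y$ is straight.
\end{lemma}
\textbf{Proof.}~The left side of (\ref{norm}) is at most $k$. If $p'_t\geq2$ for some $t\neq1$, then $p'_t=2$ and $m'_t=1$. This gives $n_t=k/2$, which is absurd. So both sides of (\ref{norm}) equal $k-1$, and the sum of the $m_t$ with $p_t=1$ is $1$. Now apply Lemma \ref{basic} (v).\qed

We call this point $w$ the \emph{straight predecessor} of $(x,y)$. A \emph{line} is a sequence $\ell=(\ell_i)_{i\in\mathbb{Z}}$ such that each $\ell_{i-1}\to\ell_i\to\ell_{i+1}$ is a straight path. We say that $\ell$ is a line \emph{through} $x$ if $\ell_0=x$. By Lemma \ref{sidon}, each arc is $(\ell_0,\ell_1)$ for exactly one line $\ell$, and so there are exactly $k$ lines through each point.

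\subsection{Properties of lines}

Write $x\Rightarrow_jy$ if there is a path of length exactly $j$ from $x$ to $y$. This condition depends only on $j$ and $r(x,y)$. For $j\geq1$, put
$$I_j(x,y)=\{y'\mid x\Rightarrow_{j-1}y'\to y\},\qquad c_j(x,y)=|I_j(x,y)|.$$

\begin{lemma}\label{mono}
Suppose that $x\Rightarrow_jy$ with $j\geq1$.
\begin{itemize}
\item[{\rm(i)}] $c_j(x,y)$ depends only on $j$ and $r(x,y)$. If $u\Rightarrow_ix$ and $y\Rightarrow_{i'}v$, then $c_j(x,y)\leq c_{i+j+i'}(u,v)$.
\item[{\rm(ii)}] Let $j\geq2$ and $y'\in I_j(x,y)$. If the straight predecessor of $(y',y)$ is not in $I_{j-1}(x,y')$, then $c_{j-1}(x,y')<c_j(x,y)$.
\item[{\rm(iii)}] Some path of length $j$ from $x$ to $y$ is a concatenation of at most $k$ straight paths.
\end{itemize}
\end{lemma}
\textbf{Proof.}~(i) The $0$--$1$ matrix $B$ of $\Rightarrow_{j-1}$ lies in the Bose--Mesner algebra, and $c_j(x,y)=(BA_b)_{xy}=(A_bB)_{xy}$. So $c_j(x,y)$ is also the number of $x'$ with $x\to x'\Rightarrow_{j-1}y$. The definition gives $c_j(x,y)\leq c_{i+j}(u,y)$, and the second description gives $c_{i+j}(u,y)\leq c_{i+j+i'}(u,v)$.

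(ii) For each $z\in I_{j-1}(x,y')$ there is a second path $z\to\tilde z\to y$, and $\tilde z\in I_j(x,y)\setminus\{y'\}$. The map $z\mapsto\tilde z$ is injective, because $z$ is the only common in-neighbour of $y'$ and $\tilde z$.

(iii) Construct the path backwards from $y$, choosing the straight predecessor whenever it can be reached from $x$ in the required number of steps. The values of $c$ along the path lie between $1$ and $k$ and do not increase. By (ii), they drop whenever the straight predecessor is unavailable. This happens at most $k-1$ times.\qed

Let $\gamma(j)=\min\{c_j(x,y)\mid x\Rightarrow_jy\}$. Then $\gamma(1)=1$, and $\gamma$ is non-decreasing by Lemma \ref{mono} (i).

\begin{lemma}\label{divide}
If $\gamma(m)=\gamma(2m)$, then $\gamma(m)$ divides $k$.
\end{lemma}
\textbf{Proof.}~Put $c=\gamma(m)$ and fix $y\in X$. Let $\mathcal{I}$ be the family of those sets $I_{2m}(x,y)$ which have size $c$. Some pair $(x_0,y_0)$ has $c_{2m}(x_0,y_0)=c$. Applying Lemma \ref{basic} (ii) to $x_0$ and an arc from $I_{2m}(x_0,y_0)$ to $y_0$, we see that $\mathcal{I}$ covers $yb^*$.

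Let $I=I_{2m}(x,y)\in\mathcal{I}$ and $y'\in I$, and let $\ell$ be the line with $(\ell_{-1},\ell_0)=(y',y)$. We claim that $x\Rightarrow_{2m-i}\ell_{-i}$ for $0\leq i\leq m$. This is true for $i\leq1$. Suppose that it holds for $i-1$ and $i$, where $1\le i<m$. By Lemma \ref{mono} (i), both $c_{2m-i}(x,\ell_{-i})$ and $c_{2m-i+1}(x,\ell_{-i+1})$ lie between $\gamma(m)$ and $c$, so they are equal. Lemma \ref{mono} (ii) now gives the claim for $i+1$.

It follows that $I_m(\ell_{-m},y)\subseteq I$. The first set has at least $\gamma(m)=c$ elements, so the two sets coincide. Thus each member of $\mathcal{I}$ is determined by any one of its points, and $\mathcal{I}$ partitions $yb^*$ into sets of size $c$.\qed

\begin{prop}\label{long}
There is a largest integer $J$ with $\gamma(J)=1$, and $J>kK^3$.
\end{prop}
\textbf{Proof.}~Two points with a common out-neighbour lie in the same cyclic class of the strongly connected digraph $(X,b)$. Since $bb^*$ contains a connected relation, this digraph is aperiodic. Hence $\gamma(j)=k$ for large $j$, and $J$ exists.

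As $k$ is prime, Lemma \ref{divide} gives $\gamma(2m)>\gamma(m)$ whenever $1<\gamma(m)<k$. Since $\gamma(J+1)\geq2$, we obtain $\gamma(L+1)=k$, where $L+1=2^{k-2}(J+1)$. Fix $x$, and let $Y=\{y\mid x\Rightarrow_Ly\}$. If $y\in Y$ and $y\to z$, then $c_{L+1}(x,z)=k$, so every in-neighbour of $z$ lies in $Y$. Thus $Y$ is closed under the relations in $bb^*$, and $Y=X$.

By Lemma \ref{mono} (iii), every point is reached from $x$ by $k$ successive straight paths, each of length between $0$ and $L$. A straight path is determined by its first arc and its length. Therefore
$$N_k<|X|\leq(k(L+1))^k=\big(2^{k-2}k(J+1)\big)^k,$$
which gives $J>kK^3$.\qed

\begin{lemma}\label{rigid}
For $1\leq j\leq J$, the set $s_j=\{(\ell_0,\ell_j)\mid\ell\text{ a line}\}$ is a relation, and each pair in $s_j$ is joined by exactly one path of length $j$. In particular, two lines which agree at two distinct indices differing by at most $J$ are equal.
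\end{lemma}
\textbf{Proof.}~Choose $(x,y)$ with $c_j(x,y)=1$, and put $s=r(x,y)$. By Lemma \ref{mono} (i), there is a unique path $x\to x_1\to\cdots\to y$ of length $j$. The number of paths is an entry of $A_b^j$, so every pair in $s$ is joined by a unique such path. That path must be straight, whence $s\subseteq s_j$.

Conversely, let $\ell$ be a line. By Lemma \ref{basic} (ii), some $y'$ satisfies $r(\ell_0,y')=s$ and $r(\ell_1,y')=r(x_1,y)$. The unique path of length $j$ from $\ell_0$ to $y'$ is straight and begins with $(\ell_0,\ell_1)$. So $y'=\ell_j$, and $s_j=s$.\qed

For $T\subseteq S$, call an integer $j$ with $1\leq j\leq J$ \emph{$T$-generic} if $s_j^*s_j\cap T\subseteq\{1\}$.

\begin{lemma}\label{generic}
Let $T\subseteq S$.
\begin{itemize}
\item[{\rm(i)}] At most $kn_T$ integers between $1$ and $J$ fail to be $T$-generic.
\item[{\rm(ii)}] Let $\ell,\ell'$ be lines with $\ell_a=\ell'_a$ and $r(\ell_{a'},\ell'_{a'})\in T$. If $|a-a'|$ is $T$-generic, then $\ell=\ell'$.
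\end{itemize}
\end{lemma}
\textbf{Proof.}~(i) Fix $t\neq1$ and a line $\ell$. Suppose that $t\in s_j^*s_j$. By Lemma \ref{basic} (ii), some point of $\ell_0t$ lies in $\ell_{-j}s_j$. So there is a line $\ell'$ with $\ell'_{-j}=\ell_{-j}$ and $\ell'_0\in\ell_0t$. As $\ell'\neq\ell$, Lemma \ref{rigid} shows that no line $\ell'$ arises from two different values of $j$. Exactly $kn_t$ lines pass through points of $\ell_0t$, so there are at most $kn_t$ such $j$. Now sum over $t\in T\setminus\{1\}$.

(ii) Put $j=|a-a'|$. Since $s_j^*s_j=s_js_j^*$, we have $r(\ell_{a'},\ell'_{a'})\in s_j^*s_j\cap T$. So $\ell_{a'}=\ell'_{a'}$, and Lemma \ref{rigid} applies.\qed

\subsection{Construction of parallel lines}

Two lines $\ell$ and $\ell'$ are \emph{parallel of type $t$} if $r(\ell_i,\ell'_i)=t$ for all $i\in\mathbb{Z}$. For example, $\ell$ and its shift $(\ell_{i+1})_i$ are parallel of type $b$.

\begin{lemma}\label{parallel}
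The following hold:
\begin{itemize}
\item[{\rm(i)}] Let $\ell^0,\ldots,\ell^g$ be lines such that $\ell^{i-1}$ and $\ell^i$ are parallel of type $t_i$, where $n_{t_1}\cdots n_{t_g}\leq K^3$. If $\ell^0_0=\ell^g_0$, then $\ell^0=\ell^g$.
\item[{\rm(ii)}] Let $\ell$ be a line and $y\in\ell_0t$, where $n_t\leq K$. Then exactly one line through $y$ is parallel to $\ell$.
\end{itemize}
\end{lemma}
\textbf{Proof.}~(i) We have $r(\ell^0_j,\ell^g_j)\in T:=t_1\cdots t_g$ for all $j$. As $kn_T\leq kK^3<J$, some $j$ is $T$-generic. Apply Lemma \ref{generic} (ii).

(ii) Uniqueness follows from (i). For existence, put $T=tt^*bb^*$. Since $kn_T\leq k^3K^2<J-2$, there is a $T$-generic $j$ with $2\leq j\leq J-1$. Lemma \ref{basic} (iii), applied to $y,\ell_0,\ell_j$, gives a line $\ell'$ through $y$ with $r(\ell_j,\ell'_j)=t$. Let
$$C=\{i\in\mathbb{Z}\mid r(\ell_i,\ell'_i)=t\},$$
so that $0,j\in C$.

Suppose that $a,a'\in C$ and $|a-a'|=j$, and let $\varepsilon=\pm1$. We claim that $a'+\varepsilon\in C$. Since $1\leq|a'+\varepsilon-a|\leq J$, Lemma \ref{basic} (iii), applied to $\ell'_a,\ell_a,\ell_{a'+\varepsilon}$, gives a line $\ell''$ with
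$$\ell''_a=\ell'_a\qquad\text{and}\qquad r(\ell_{a'+\varepsilon},\ell''_{a'+\varepsilon})=t.$$
The sequence of points $\ell'_{a'},\ \ell_{a'},\ \ell_{a'+\varepsilon},\ \ell''_{a'+\varepsilon},\ \ell''_{a'}$ shows that $r(\ell'_{a'},\ell''_{a'})\in T$. By Lemma \ref{generic} (ii), $\ell''=\ell'$, and the claim follows.

The claim also holds with $a$ and $a'$ interchanged. So $\{a,a+j\}\subseteq C$ implies $\{a+\varepsilon,a+j+\varepsilon\}\subseteq C$. Hence $C=\mathbb{Z}$.\qed

We next show that the restriction on $n_t$ in Lemma \ref{parallel} (ii) always holds. A \emph{frame} with \emph{base} $x$ is an ordering $\omega=(\ell^1,\ldots,\ell^k)$ of the lines through $x$. Let $g_i\omega$ be obtained from $\omega$ by replacing each line by its parallel through $\ell^i_1$. By Lemma \ref{parallel} (i), distinct lines have distinct parallels, so $g_i\omega$ is a frame. Its $i$th line is the shift of $\ell^i$.

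\begin{prop}\label{valency}
The maps $g_1,\ldots,g_k$ commute. Let $\omega$ be a frame with base $x$, and for non-negative integers $\alpha_1,\ldots,\alpha_k$ let $y_\pi$ be the base of $g_{\pi(1)}^{\alpha_1}\cdots g_{\pi(k)}^{\alpha_k}\omega$. Then $\{y_\pi\mid\pi\in S_k\}$ is a union of sets $xt$. Moreover, $n_t\leq K$ for all $t\in S$.
\end{prop}
\textbf{Proof.}~Let $i\neq i'$, and let $\ell'$ be the parallel to $\ell^{i'}$ through $\ell^i_1$. It is parallel of type $b$, so $\ell'_1$ is a common out-neighbour of $\ell^i_1$ and $\ell^{i'}_1$. By Lemma \ref{sidon}, this common out-neighbour is unique. Hence $g_{i'}g_i\omega$ and $g_ig_{i'}\omega$ have the same base. Their corresponding lines are equal by Lemma \ref{parallel} (i), since $k^4\leq K^3$.

Regard the $g_i$ as commuting linear operators on the rational functions of frames, acting by composition. Reordering the frames permutes the $g_i$. So, for every symmetric polynomial $P$ over $\mathbb{Q}$, the operator $P(g_1,\ldots,g_k)$ preserves the space of functions which depend only on the base. This gives a matrix $M_P$ indexed by $X$, and $P\mapsto M_P$ is an algebra homomorphism.

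For $1\leq j\leq k$, the base of $g_i^j\omega$ is $\ell^i_j$. By Lemma \ref{rigid}, the $j$th power sum is therefore mapped to $A_{s_j}$. These power sums generate the algebra of symmetric polynomials, so every $M_P$ lies in the Bose--Mesner algebra. For $P=\sum_\pi\xi_{\pi(1)}^{\alpha_1}\cdots\xi_{\pi(k)}^{\alpha_k}$, the support of row $x$ of $M_P$ is $\{y_\pi\mid\pi\in S_k\}$. So this set is a union of sets $xt$.

Finally, $(X,b)$ is strongly connected, and so every point is the base of $g_1^{\alpha_1}\cdots g_k^{\alpha_k}\omega$ for suitable exponents. Hence every set $xt$ has at most $K$ elements.\qed

\subsection{Construction of the scheme}

\begin{prop}\label{translation}
The set $X$ can be identified with a vector space $V$ over $\F_q$, for a prime $q>J$, in such a way that $r(x,y)$ depends only on $y-x$. If $0b=\{e_1,\ldots,e_k\}$, then the lines are the sequences $(x+je_i)_{j\in\mathbb{Z}}$.
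\end{prop}
\textbf{Proof.}~By Proposition \ref{valency}, Lemma \ref{parallel} (ii) applies to every line and every point. Suppose that $\ell$ is parallel to $\ell'$ and $\ell'$ is parallel to $\ell''$. By Lemma \ref{parallel} (i), the parallel to $\ell$ through $\ell''_0$ is $\ell''$. So parallelism is an equivalence relation. It has $k$ classes $\mathcal{P}_1,\ldots,\mathcal{P}_k$, each containing exactly one line through each point.

Define $\tau_i(x)=\ell_1$, where $\ell$ is the line of $\mathcal{P}_i$ through $x$. By the definition of parallelism, $r(\tau_ix,\tau_iy)=r(x,y)$ for all $x,y$. Thus $\tau_i$ is an automorphism of $\X$. It maps each line $\ell$ to a line which is parallel to $\ell$ of type $b$, so it preserves every class $\mathcal{P}_{i'}$. Consequently $\tau_i$ commutes with $\tau_{i'}$.

Every arc has the form $(x,\tau_ix)$. So the abelian group $V=\langle\tau_1,\ldots,\tau_k\rangle$ is transitive, and hence regular. Identify $X$ with $V$, written additively, so that $\tau_i(x)=x+e_i$. Then $r(x,y)$ depends only on $y-x$. Each class $\mathcal{P}_i$ is closed under shifts, so the lines are as stated.

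Let $q$ be a prime dividing $|V|$. By Proposition \ref{valency}, $\{qe_1,\ldots,qe_k\}$ is a union of sets $0t$. It lies in the proper subgroup $qV$, so it equals $\{0\}$ by primitivity. Therefore $V$ is a vector space over $\F_q$. Distinct lines through $0$ agree at the indices $0$ and $q$, and so $q>J$ by Lemma \ref{rigid}.\qed

\begin{lemma}\label{orbit}
Let $G$ be the group of all linear automorphisms of $V$ which preserve every set $0t$. Then the sets $0t$ are the orbits of $G$.
\end{lemma}
The proof is given in Section 4.

\vspace{2ex}
\noindent\textbf{Proof of Theorem \ref{prime}.}~By Proposition \ref{translation} and Lemma \ref{orbit}, $\X\simeq\X(V,G)$ with $q>k$. The group $G$ is irreducible because $\X$ is primitive. It is transitive on $0b$, and it acts faithfully there because $0b$ spans $V$.\qed

\noindent\textbf{Proof of Theorem \ref{main}.}~Let $b$ be non-symmetric of valency $5$. By Lemma \ref{cases} and Propositions \ref{C1} and \ref{C2}, $p_t\leq2$ for all $t$. Since $N_5=345600040^5<10^{43}$, Theorem \ref{prime} applies. So $G$ is a transitive subgroup of $S_5$, and $V$ is a nontrivial irreducible quotient of the permutation module $\F_q^5$. As $q>5$, Maschke's theorem shows that $V$ is an irreducible summand of $W_q$.

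If $G$ is cyclic, we obtain (i). If $G=D_{10}$, then ${\rm End}_G(W_q)\simeq\F_q[\xi]/(\xi^2+\xi-1)$. This is a field when $q\equiv\pm2\pmod5$, which gives (iii). Otherwise $W_q$ is the sum of two irreducible modules of dimension $2$, which gives (ii). The remaining transitive subgroups of $S_5$ are $2$-transitive. For these, ${\rm End}_G(W_q)=\F_q$, so $W_q$ is irreducible and (iv) holds.\qed

\section{Proof of Lemma \ref{orbit}}

Write $u\sim v$ if $r(0,u)=r(0,v)$, and call the sets $0t$ \emph{classes}. For $\pi\in S_k$, define a linear map $v_\pi:\F_q^k\to V$ by $v_\pi(\alpha)=\sum_i\alpha_ie_{\pi(i)}$, and write $v=v_{\rm id}$. These maps are surjective, and they are pairwise distinct because the $e_i$ are distinct. By Proposition \ref{valency}, the class of $v(\alpha)$ is contained in $\{v_\pi(\alpha)\mid\pi\in S_k\}$. Put
$$H(\alpha)=\{\pi\in S_k\mid v_\pi(\alpha)\sim v(\alpha)\}.$$
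Recall that $q>J>5K^3$.

\vspace{1ex}
\noindent\textbf{Step 1.} {\em For each $\beta\in\F_q^k$, we have $H(\alpha)\subseteq H(\beta)$ for more than $4/5$ of all $\alpha\in\F_q^k$.}

Call $\alpha$ \emph{good} for $\beta$ if
$$v_\pi(\alpha)+v_\sigma(\beta)\neq v_\rho(\alpha+\beta)\qquad\text{for all }\pi,\sigma,\rho\in S_k\text{ with }\pi\neq\rho.$$
Each excluded equation prescribes the value of the nonzero linear map $v_\pi-v_\rho$ at $\alpha$. So the proportion of $\alpha$ which are not good is at most $K^3/q<1/5$.

Let $\alpha$ be good and $\pi\in H(\alpha)$. Apply Lemma \ref{basic} (ii) to the pairs $(0,v(\alpha))$ and $(0,v_\pi(\alpha))$ and the point $v(\alpha+\beta)$. This gives $z$ with
$$z\sim v(\alpha+\beta)\qquad\text{and}\qquad z-v_\pi(\alpha)\sim v(\beta).$$
Thus $z=v_\rho(\alpha+\beta)$ and $z-v_\pi(\alpha)=v_\sigma(\beta)$ for some $\rho$ and $\sigma$. Since $\alpha$ is good, $\rho=\pi$. Hence $v_\pi(\beta)=z-v_\pi(\alpha)\sim v(\beta)$, that is, $\pi\in H(\beta)$.

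\vspace{1ex}
\noindent\textbf{Step 2.} {\em The set $U$ of vectors whose class is a $G$-orbit contains more than $4/5$ of $V$.}

Let $H$ be one of the sets $H(\beta)$ of least size. By Step 1, $H(\alpha)=H$ for more than $4/5$ of all $\alpha$. For any $\beta$, one of these $\alpha$ also satisfies $H(\alpha)\subseteq H(\beta)$. So $H\subseteq H(\beta)$ for every $\beta$.

Let $\pi\in H$. Then $v_\pi(\beta)\sim v(\beta)$ for all $\beta$, and in particular $v_\pi(\beta)=0$ if and only if $v(\beta)=0$. So $v(\beta)\mapsto v_\pi(\beta)$ is a well-defined linear automorphism of $V$, and it lies in $G$. It follows that $v(\alpha)\in U$ whenever $H(\alpha)=H$. All fibres of $v$ have the same size, so Step 2 follows.

\vspace{1ex}
\noindent\textbf{Step 3.} {\em If $u\sim u'$, then $u'=gu$ for some $g\in G$.}

The group $G$ acts faithfully on $0b$, so $|G|\leq K$. For distinct $g,g'\in G$, the equation $gx+u'=g'(x+u)$ holds for a proportion at most $1/q$ of all $x\in V$. Since $2/5+K^2/q<1$, we can choose $x$ such that $x$ and $x+u$ lie in $U$ and none of these equations holds.

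Apply Lemma \ref{basic} (ii) to the pairs $(0,u)$ and $(0,u')$ and the point $-x$. This gives $x'$ with $x'\sim x$ and $x'+u'\sim x+u$. Hence $x'=gx$ and $x'+u'=g'(x+u)$ for some $g,g'\in G$. By the choice of $x$, we have $g=g'$, and therefore $u'=gu$.\qed

\end{document}
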